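# Feedback in the cold: Compton cooling and the CMB bound on primordial black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial black holes (PBHs) accreting in the dark ages are constrained by the Cosmic Microwave Background (CMB). Current bounds that include radiative feedback depend steeply on a free parameter, the sound speed of the ionized gas around the PBH, usually set to 23 km/s. We show that this value cannot be sustained against Compton cooling. Adding the energy equation to the Park–Ricotti model, we prove that gas which suppresses accretion has a sound speed of at most 8 km/s for $550\le 1+z\le1100$. This ceiling covers both the ionization front and the region behind it, for any PBH speed and any non-rising spectrum. It implies a lower bound on the accretion rate and partly restores the boost from dark matter mini-halos. A semi-analytic recast of Planck results gives $f_{\rm PBH}\lesssim10^{-2}$, $2\times10^{-3}$, $3\times10^{-4}$ and $2\times10^{-6}$ at $10$, $30$, $10^2$ and $10^3\,M_\odot$. These limits are about two orders of magnitude stronger than the existing bound with feedback and mini-halos. Like that bound they neglect Compton drag, which may matter above about $10^2\,M_\odot$.

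**Keywords:** primordial black holes, cosmic microwave background, radiative feedback, ionization fronts

## 1 Introduction

Few free electrons survive recombination, so even a weak source of ionizing radiation in the dark ages leaves a mark on the CMB anisotropies. Accreting PBHs would be such a source [1]. This has been used to limit the fraction $f_{\rm PBH}$ of the dark matter (DM) that they make up, both for spherical [2, 3] and for disk accretion [4]. The limits become much stronger when the DM mini-halo around each PBH is included [5].

The radiation also acts on the gas that feeds the PBH. In the model of Park and Ricotti (PR) [6], it creates a hot, rarefied bubble from which accretion is slow. The PR model was applied to the CMB bound in [7]. Agius et al. [8] combined it with mini-halos and found that the hot bubble removes most of the halo boost.

This conclusion depends on the sound speed $c_{\rm in}$ in the bubble. The benchmark of 23 km/s, or about $4\times10^4$ K, comes from simulations of astrophysical black holes. Changing it by a factor of three moves the bound by two orders of magnitude [8]. Later applications, including the most recent ones [9–12], still leave it free.

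It has long been known that the CMB cools ionized gas efficiently at high redshift [13]. Miller and Ostriker [14] and Ricotti, Ostriker and Mack [2] used this to estimate the equilibrium temperature of static H II regions around accretors. Those estimates do not settle the PR problem. A moving PBH continually ionizes fresh gas, and a brief temperature peak in the front could be enough to choke the flow. The density, luminosity and temperature are also coupled to one another.

We address this coupled problem and obtain three results:

- The heating of the front by the ionization of fresh gas is bounded independently of the luminosity and spectrum of the source.
- Combined with the jump conditions and the thermal balance behind the front, this gives a lower bound on the PR accretion rate with no free sound speed.
- The CMB bound with feedback tightens by about two orders of magnitude, and mini-halos become relevant at masses about 24 times lower than found in [8].

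The first two are inequalities derived within the PR framework. The third uses a recast of a published limit. All numbers are evaluated by hand from the formulae given, with no simulation or likelihood analysis.

Section 2 sets up the accretion model, section 3 derives the ceiling, and section 4 adds mini-halos. Section 5 describes the recast. Sections 6 and 7 present the bound and its uncertainties, and section 8 concludes.

## 2 Accretion with feedback in the dark ages

### 2.1 The background medium

We write $\zeta=(1+z)/1000$ and take $\Omega_bh^2=0.0223$, with 0.08 helium nuclei per hydrogen nucleus. The mean hydrogen number density, baryon density and CMB temperature are

$$n_b=189\,\zeta^3\ {\rm cm^{-3}},\qquad \rho_b=4.19\times10^{-22}\zeta^3\ {\rm g\,cm^{-3}},\qquad T_\gamma=2726\,\zeta\ {\rm K}.\tag{2.1}$$

The PBH–gas speed $v$ is Maxwellian, with $v_{\rm rms}=30\min(1,\zeta)$ km/s [15].

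Sound speeds are isothermal, $c_T^2=P/\rho$, since this is the quantity in the momentum equation. The ambient value is $c_s$, and $c$ is the speed of light. With $y\le1.16$ free electrons per hydrogen nucleus, $c_T^2=(1.08+y)kT/(1.32\,m_H)$. Hence

$$T\ge T_*(c_T)\equiv71.4\ {\rm K}\,\left(\frac{c_T}{\rm km/s}\right)^2.\tag{2.2}$$

### 2.2 The Park–Ricotti model

The PR model applies the Bondi–Hoyle–Lyttleton (BHL) formula to the ionized gas, which has density $\rho_{\rm in}$, speed $v_{\rm in}$ and sound speed $c_{\rm in}\ge c_s$:

$$\dot M=4\pi\rho_{\rm in}v_{\rm eff}r_{\rm eff}^2,\qquad v_{\rm eff}^2=v_{\rm in}^2+c_{\rm in}^2,\qquad r_{\rm eff}=X\frac{GM}{v_{\rm eff}^2}.\tag{2.3}$$

Here $X=1$ for a PBH without a halo. Momentum conservation requires

$$\rho_{\rm in}v_{\rm eff}^2=\rho_bU^2,\qquad U^2\equiv v^2+c_s^2.\tag{2.4}$$

In every velocity regime, therefore,

$$\dot M=4\pi(GM)^2\rho_b\,\frac{U^2X^2}{v_{\rm eff}^5}.\tag{2.5}$$

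We need only one property of each regime [6, 8].

- **High speed (R-type front).** Mass conservation gives $v_{\rm in}=w+(w^2-c_{\rm in}^2)^{1/2}$, with $w=U^2/2v$. Since $v=w+(w^2-c_s^2)^{1/2}$, we have $v_{\rm in}\le v$. Thus $\rho_{\rm in}\ge\rho_b$ and $v_{\rm eff}\le U$.
- **Lower speeds (D-type front, with or without a shock).** Here $v_{\rm in}\le c_{\rm in}$, so $v_{\rm eff}\le\sqrt2\,c_{\rm in}$.

Feedback suppresses accretion only if $v_{\rm eff}>U$. In that case the front is D-type and, by Eq. (2.4),

$$\rho_{\rm in}<\rho_b,\qquad v_{\rm in}\le c_{\rm in},\qquad v_{\rm eff}\le\sqrt2\,c_{\rm in}.\tag{2.6}$$

We keep the idealizations of [8]. The flow is steady, and the front is thin, planar and about $10^2$ Bondi radii from the PBH. Outflows and radiation forces are neglected.

We assume isotropic emission with luminosity $L=\epsilon\dot Mc^2$ and $\epsilon\le0.1$. We also assume that the luminosity per unit photon energy, $L_E$, does not rise above 13.6 eV. This covers the bremsstrahlung spectrum of [3] and the disk spectra of [4].

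## 3 The role of Compton cooling

The CMB removes energy from the gas at the rate $\mathcal C=\frac32k\Gamma y\,(T-T_\gamma)$ per hydrogen nucleus, where

$$\Gamma=\frac{8\sigma_Ta_rT_\gamma^4}{3m_ec}=2.71\times10^{-8}\,\zeta^4\ {\rm s^{-1}}\tag{3.1}$$

and $a_r$ is the radiation constant. Wherever the heating rate $\mathcal H$ is at least $\mathcal C$,

$$T-T_\gamma\le\Theta\equiv\frac{2\mathcal H}{3k\Gamma y}.\tag{3.2}$$

Other cooling processes only strengthen this inequality. The PR model does not distinguish the temperature in the front from that of the interior, so we bound both.

### 3.1 The interior of the ionized region

Fully ionized gas relaxes thermally in a time $1.93/\Gamma$. The time needed to cross the bubble, about $10^2GM/2c_{\rm in}^3$, is longer by a factor

$$10\,\frac{M}{10M_\odot}\left(\frac{\zeta}{0.6}\right)^4\left(\frac{23\ \rm km/s}{c_{\rm in}}\right)^3.$$

We restrict ourselves to $M\ge10M_\odot$ and set $\mathcal H=\mathcal C$ in the interior. There are two sources of heat.

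**Photoionization.** The gas is optically thin and in ionization equilibrium, so each recombination is followed by one photoionization. Consider a hydrogenic ion with threshold $I$. The absorbed photons are distributed in energy as $\sigma(E)L_E/E$.

Neither $E^{8/3}\sigma(E)$ nor $L_E$ increases, so this distribution falls at least as fast as $E^{-11/3}$. Its mean is then at most that of the pure power law, which is $8I/5$. Each ionization deposits at most $3I/5$ on average.

We use the case A recombination coefficient, $\alpha=4.2\times10^{-13}T_4^{-0.7}\ {\rm cm^3\,s^{-1}}$ with $T_4=T/10^4$ K [16], and take helium to be doubly ionized. Both choices maximize the heating. The helium coefficient is $2\alpha(T/4)=5.28\,\alpha(T)$. Thus $\mathcal H\le y\,n_{\rm in}\alpha\,\mathcal E$, where

$$\mathcal E=\tfrac35\,(13.6\ {\rm eV})\,(1+0.08\times5.28\times4)=22\ {\rm eV}.\tag{3.3}$$

Equation (3.2) gives

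$$\Theta_{\rm rec}\le\frac{500\ \rm K}{\zeta}\,T_4^{-0.7}\,\frac{\rho_{\rm in}}{\rho_b}.\tag{3.4}$$

For comparison, holding gas of mean density at $4\times10^4$ K at $\zeta=0.6$ would require $\mathcal E\simeq2.7$ keV.

**Compton heating by the PBH.** The Klein–Nishina energy-transfer cross section never exceeds $0.15\,\sigma_T$. By Eq. (2.3), the energy flux at $r\ge r_{\rm eff}$ is at most $L/4\pi r_{\rm eff}^2=\epsilon\rho_{\rm in}v_{\rm eff}c^2$. The PBH mass and the halo drop out of this expression. Using $\epsilon\le0.1$ and $v_{\rm eff}\le\sqrt2c_{\rm in}$,

$$\Theta_X\le\frac{0.1\,\sigma_T\,\epsilon\rho_{\rm in}v_{\rm eff}c^2}{k\Gamma}\le\frac{95\ \rm K}{\zeta}\,\frac{c_{\rm in}}{\rm km/s}\,\frac{\rho_{\rm in}}{\rho_b}.\tag{3.5}$$

### 3.2 The ionization front

The front is out of equilibrium, so we must first show that Eq. (3.2) applies at its peak. Follow a fluid element with speed $u$ and hydrogen density $n$. Mass and momentum conservation keep $J=nu$ and $2w=u+c_T^2/u$ constant. The energy equation is

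$$1.32\,m_H\frac{dB}{dt}=\mathcal H-\mathcal C,\qquad B=\tfrac12u^2+\tfrac52c_T^2=5wu-2u^2.\tag{3.6}$$

On the D-type branch $u\le c_T$, which means $u\le w$. There both $B$ and $c_T^2=u(2w-u)$ increase with $u$. At the point where $c_T$ first reaches its maximum we therefore have $dB/dt\ge0$, that is, $\mathcal H\ge\mathcal C$. This step includes the work done by compression and expansion.

We now bound $\mathcal H$. Let $x_i$ be the abundances of H I, He I and He II per hydrogen nucleus, and define $\kappa_E=\sum_ix_i\sigma_i(E)$. Let $F_E$ be the photon number flux per unit energy. The element moves towards the source, so

$$\frac{dF_E}{dt}=J\kappa_EF_E.\tag{3.7}$$

The number of such photons it has absorbed per hydrogen nucleus is $y_E=\int^t\kappa_EF_E\,dt'$. Since $F_E$ vanishes far upstream, Eq. (3.7) integrates to $F_E=Jy_E$.

Each absorption frees at least one electron, and recombinations are neglected in a thin front. Hence $\int y_E\,dE\le y$, and

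$$\mathcal H\le\int dE\,F_E\sum_ix_i\sigma_i(E)\,(E-I_i)\le JKy,\qquad K\equiv\max_E\sum_ix_i\sigma_i(E)\,(E-I_i).\tag{3.8}$$

The constant $K$ is bounded by atomic physics alone. For any hydrogenic ion the maximum of $\sigma(E)(E-I)$ is $1.43\times10^{-17}\ {\rm eV\,cm^2}$, reached at $E\simeq1.55I$. For the smooth He I cross section [17] it is below $5.5\times10^{-17}\ {\rm eV\,cm^2}$. Thus $K\le1.87\times10^{-17}\ {\rm eV\,cm^2}$.

The electron fraction cancels in Eq. (3.2), leaving

$$\Theta_{\rm front}\le\frac{2nuK}{3k\Gamma}\le\frac{102\ \rm K}{\zeta}\,\frac{u}{\rm km/s}\,\frac{n}{n_b}.\tag{3.9}$$

Neither the luminosity nor the spectrum appears. Harder photons deposit more energy per ionization, but they do so over a longer distance, which gives the CMB more time to remove it.

Appendix A treats recombinations within the front, which add a term of the form (3.4). We keep that term below. Compton heating at the front is diluted by about $10^{-4}$ and is negligible.

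### 3.3 A ceiling on the sound speed

Suppose that feedback suppresses accretion, so that Eq. (2.6) holds. Evaluate the "in" quantities either in the interior or at the peak of the front. In the first case $\Theta\le\Theta_{\rm rec}+\Theta_X$, and in the second $\Theta\le\Theta_{\rm rec}+\Theta_{\rm front}$.

In both cases the density is below the mean and the flow speed is at most $c_{\rm in}$. Using Eq. (2.2) and the fact that $\alpha$ decreases with $T$, we obtain

$$T_*(c_{\rm in})\le2726\,\zeta\ {\rm K}+\frac1\zeta\left[500\ {\rm K}\left(\frac{T_*(c_{\rm in})}{10^4\ \rm K}\right)^{-0.7}+102\ {\rm K}\,\frac{c_{\rm in}}{\rm km/s}\right].\tag{3.10}$$

After division by $c_{\rm in}$, the left side increases with $c_{\rm in}$ and the right side decreases. Any value $c_+$ at which the inequality fails is therefore an upper bound on $c_{\rm in}$.

At 8 km/s the left side is 4570 K and the right side is $(2726\,\zeta+1681/\zeta)$ K. The latter is convex in $\zeta$, and equals 4556 K at $\zeta=0.55$ and 4527 K at $\zeta=1.1$. Hence

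$$\boxed{c_{\rm in}\le c_+=8\ {\rm km/s}\qquad\text{for }550\le1+z\le1100.}\tag{3.11}$$

The same check gives $c_+=8.4$ km/s down to $1+z=450$, and $c_+=9.5$ km/s down to $1+z=300$.

One case remains: $c_T$ might peak at the upstream edge of the front, in shocked neutral gas. Energy conservation then gives $c_T^2\le v^2/5+c_s^2$. Together with $v^2<2c_T^2$ this yields $c_T^2<5c_s^2/3<(6\ {\rm km/s})^2$, so the ceiling holds there too.

We conclude that either $v_{\rm eff}\le U$ or $v_{\rm eff}\le\sqrt2c_+$. For every PBH speed,

$$v_{\rm eff}\le v_*\equiv\max(U,V),\qquad V\equiv\sqrt2\,c_+.\tag{3.12}$$

In the range of Eq. (3.11), $V=11.3$ km/s. The benchmark of [8] has $v_{\rm eff}=32.5$ km/s for typical PBH speeds.

## 4 The role of DM mini-halos

We use the halo model of [5, 8]. The density falls as $r^{-9/4}$, the mass is $M_h=mM$ with $m=3000/(1+z)$, and the radius is $r_h=58\,{\rm pc}\,(M_h/M_\odot)^{1/3}/(1+z)$. The accretion radius $r_{\rm eff}$ is where the depth of the total potential equals $v_{\rm eff}^2$.

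With $\xi=r_{\rm eff}/r_h\le1$, this condition has the parametric solution

$$X=1+m\,(4\xi^{3/4}-3\xi),\qquad \frac{m\xi}{X}=\frac{GM_h}{r_hv_{\rm eff}^2}=0.0154\,(1+z)^{1/3}\,\frac{(M/M_\odot)^{2/3}}{(v_{\rm eff}/{\rm km\,s^{-1}})^2}.\tag{4.1}$$

For $\xi\ge1$ one has $X=1+m$.

Now $X$ is non-decreasing in $\xi$, and $\xi$ decreases with $v_{\rm eff}$. The rate (2.5) therefore decreases with $v_{\rm eff}$, and Eq. (3.12) gives

$$\boxed{\dot M\ge4\pi(GM)^2\rho_b\,\frac{U^2\,X^2(v_*)}{v_*^5}.}\tag{4.2}$$

For a PBH with $U\le V$ in the shocked regime of [8], this exceeds the benchmark rate by at least $(23/8)^5\simeq200$.

At fixed redshift, Eq. (4.1) depends only on $M/v_{\rm eff}^3$. Lowering $c_{\rm in}$ from 23 to 8 km/s thus has the same effect on the halo boost as multiplying the mass by $(23/8)^3\simeq24$. Table 1 shows that the boost is no longer limited to a factor of a few.

| $M/M_\odot$ | $10$ | $10^2$ | $10^3$ | $10^4$ |
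|---|---|---|---|---|
| $c_{\rm in}=23$ km/s | 1.04 | 1.13 | 1.47 | 3.1 |
| $c_{\rm in}=8$ km/s | 1.21 | 1.78 | 5.4 | 29 |

*Table 1. Halo boost $X^2$ of the accretion rate at $1+z=600$, for $v_{\rm eff}=\sqrt2c_{\rm in}$.*

## 5 From the accretion rate to the CMB constraint

### 5.1 Energy injection

Define $\dot m=\dot Mc^2/10L_{\rm Edd}$ and $\ell=L/L_{\rm Edd}=10\,\epsilon\dot m$. With speeds in km/s, Eq. (2.5) becomes

$$\dot m=0.0663\,\zeta^3\,\frac{M}{M_\odot}\,\frac{U^2X^2}{v_{\rm eff}^5}.\tag{5.1}$$

As in [8], we assume that a disk forms and use the efficiency $\epsilon=\epsilon_0(100\,\dot m)^a$ of Xie and Yuan [18], for an electron heating fraction $\delta=0.1$:

$$(\epsilon_0,a)=\begin{cases}(0.12,\ 0.59),&\dot m<9.4\times10^{-5},\\ (0.026,\ 0.27),&9.4\times10^{-5}<\dot m<5.0\times10^{-3},\\ (0.50,\ 4.53),&5.0\times10^{-3}<\dot m<6.6\times10^{-3}.\end{cases}\tag{5.2}$$

At higher rates we hold $\epsilon$ at its last value, 0.076. This affects only our result at $10^3M_\odot$. Apart from a 4% mismatch of the fit at the first break, $\ell$ increases with $\dot m$, so Eq. (4.2) bounds the luminosity from below.

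For $X=1$ and a single power law $\ell\propto\dot m^p$, with $p=1+a$, the velocity average has a closed form. Setting $c_s=0$ (see appendix B) and $t=3V^2/2v_{\rm rms}^2$,

$$\left\langle\left(\frac{U^2}{v_*^5}\right)^p\right\rangle=\frac{\Phi_p(t)}{V^{3p}},\qquad \Phi_p(t)=\frac{2t^{3/2}}{\sqrt\pi}\left[\int_0^1s^{p+1/2}e^{-ts}ds+\int_1^\infty s^{(1-3p)/2}e^{-ts}ds\right].\tag{5.3}$$

Both integrals are incomplete gamma functions. Table 2 lists the values.

| $1+z$ | 300 | 450 | 600 | 800 | 1000 |
|---|---|---|---|---|---|
| $c_+$ (km/s) | 9.5 | 8.4 | 8 | 8 | 8 |
| $\Phi_p$ | 0.28 (0.33) | 0.37 (0.43) | 0.26 (0.31) | 0.16 (0.20) | 0.097 (0.13) |
| $\langle L\rangle/\zeta^3$, normalized | 0.14 (0.32) | 0.68 (0.90) | 1 (1) | 1.0 (0.80) | 0.93 (0.62) |
| Gain in $\langle L\rangle$ over 23 km/s | 720 (200) | 500 (150) | 185 (66) | 46 (20) | 14 (7.5) |

*Table 2. The luminosity floor without halos, for $p=1.59$ and, in brackets, $p=1.27$.*

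### 5.2 Comparison with Planck data

Planck limits a deposited power density of the form $p_{\rm ann}(\rho_{\rm DM}c^2)^2$ to $p_{\rm ann}<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ at 95% probability, using temperature, polarization, lensing and BAO data [19]. The sensitivity peaks near $z=600$. Histories of similar shape can be matched to the limit at that redshift [20].

PBHs deposit a power density $f_{\rm eff}f_{\rm PBH}\rho_{\rm DM}\langle L\rangle/M$, where $f_{\rm eff}$ is the deposition efficiency. This has the annihilation form if $\langle L\rangle\propto\zeta^3$. Table 2 shows that the floor follows this law to within 40% for $450\le1+z\le1000$. Matching at $1+z=600$, with $\rho_{\rm DM}c^2=273\ {\rm GeV\,cm^{-3}}$ and $L_{\rm Edd}/Mc^2=7.03\times10^{-17}\ {\rm s^{-1}}$, gives

$$f_{\rm PBH}\lesssim\frac{1.24\times10^{-9}}{f_{\rm eff}\,\langle\ell\rangle_{600}}.\tag{5.4}$$

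We calibrate $f_{\rm eff}$ on the full analysis of [8]. For $c_{\rm in}=23$ km/s, the choice $f_{\rm eff}=0.1$ gives $f_{\rm PBH}\lesssim(0.6\text{–}1.0)\times10^{-3}$ at $10^3M_\odot$ (with and without halos) and $f_{\rm PBH}\lesssim1$ at $10M_\odot$. This agrees with the limit of order $10^{-3}$ and the mass reach reported there.

The luminosity of that model rises faster than $\zeta^3$, so its calibration includes extra signal from $z>600$. To allow for this, we use $f_{\rm eff}=0.05$ for our own limits. For orientation, the central disk spectrum of [4], $L_E\propto E^{-1}e^{-E/200\,\rm keV}$ above 1 eV, emits 27% of its power above 5 keV. We estimate that the recast is accurate to a factor of two or three.

## 6 Results: The CMB bound with Compton-cooled feedback

Table 3 gives the limits, including mini-halos and the full efficiency (5.2).

| $M/M_\odot$ | $\langle\ell\rangle_{600}$, 23 km/s | $\langle\ell\rangle_{600}$, floor | $f_{\rm PBH}$ limit, 23 km/s | $f_{\rm PBH}$ limit, this work | Ratio |
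|---|---|---|---|---|---|
| $10$ | $1.2\times10^{-8}$ | $2.5\times10^{-6}$ | $1$ | $\mathbf{1\times10^{-2}}$ | 110 |
| $30$ | $7.0\times10^{-8}$ | $1.3\times10^{-5}$ | $0.2$ | $\mathbf{2\times10^{-3}}$ | 90 |
| $10^2$ | $5.2\times10^{-7}$ | $8.0\times10^{-5}$ | $2\times10^{-2}$ | $\mathbf{3\times10^{-4}}$ | 80 |
| $10^3$ | $2.0\times10^{-5}$ | $1.1\times10^{-2}$ | $6\times10^{-4}$ | $\mathbf{2\times10^{-6}}$ | 280 |

*Table 3. Limits for a monochromatic mass function. The 23 km/s columns are our evaluation of the benchmark of [8], not values read from that paper.*

### 6.1 The impact of Compton cooling

The bound improves by about two orders of magnitude across the mass range. Because we used a floor on $\dot M$, solving the same model with a specific spectrum could only increase the luminosity. The direction of the change does not depend on the recast, since the floor exceeds the benchmark luminosity at every redshift in Table 2.

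The size of the change can be checked independently. The parameter scan of [8] found, with the full likelihood, that dividing $c_{\rm in}$ by three strengthens the bound at $10^3M_\odot$ by two orders of magnitude. Equation (3.11) shows that a reduction of this size is required. Our recast without halos gives $\langle\ell\rangle_{600}=1.7\times10^{-3}$ and an improvement by a factor of 70, consistent with that scan.

### 6.2 The impact of DM mini-halos

At $10$, $10^2$ and $10^3M_\odot$, halos raise the mean luminosity floor by factors of 1.3, 1.9 and 6.5. For 23 km/s the factors are 1.1, 1.2 and 1.6. The argument of [8] that hot gas is insensitive to the halo is correct, but the gas is not that hot at the redshifts probed by the CMB.

## 7 Results: Remaining uncertainties

The factors quoted here follow from Eq. (5.3) at $1+z=600$, for $p=1.27$–$1.59$. We vary one ingredient at a time.

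### 7.1 Spectral hardening

Equation (3.3) holds for an unattenuated spectrum. In a thick front, recombined atoms are reionized by hardened radiation, and $\mathcal E$ can be larger. As a test we set $\mathcal E=100$ eV everywhere. Equation (3.10) then gives $c_+\simeq10.5$ km/s, and the limits weaken by a factor of 2–3.

### 7.2 The sonic condition

The PR model imposes $v_{\rm in}\le c_{\rm in}$ behind a D-type front. A cooling flow might instead pass through $u=c_T=w$ and leave the front supersonically, with $v_{\rm eff}^2=2wu\le4w^2$.

If $v_{\rm eff}>U$, Eq. (2.4) shows that the density at $u=w$ is below $2\rho_b$. Equation (3.10) then holds for $w$ with the bracket doubled, which gives $w\lesssim10$ km/s and $V\simeq20$ km/s. The limits weaken by at most a factor of 6–10.

### 7.3 Compton drag

Ionized gas is dragged towards the CMB frame at a rate $\beta=8.4\times10^{-13}\ {\rm s^{-1}}$. Across a bubble of radius $R=10^2GM/V^2$, the accumulated effect is $\beta R/V\simeq0.008\,M/M_\odot$. It is small at 10 and $30M_\odot$, but not at $10^2M_\odot$ and above.

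The last two rows of Table 3 are therefore predictions of the drag-free PR model and are less secure than the first two. If drag restored the rms speed to its pre-recombination value of 30 km/s, they would weaken by a factor of about 2.6. This is an indication, not a bound. We quote no limit above $10^3M_\odot$.

### 7.4 The inner accretion flow

The PR normalization includes no mass loss through outflows. Multiplying $\dot M$ by $\lambda<1$ would weaken both our limits and those of [8] by $\lambda^{-p}$.

Disk formation also remains an assumption. The sufficient condition derived in [4] from PBH binaries, $f_{\rm PBH}^{1/2}M/M_\odot\gg[(1+z)/730]^3$, is only marginally met at our limits. We do not revise the more conservative bounds for spherical accretion.

## 8 Discussion and conclusions

The ionized sound speed of the PR model cannot be chosen freely in the dark ages. To suppress accretion, the ionized gas must be underdense and at most sonic. Such gas recombines slowly, carries few atoms through the front, and powers a limited X-ray flux. All three heating channels are then bounded, and Compton cooling keeps $c_{\rm in}\le8$ km/s where the CMB is most sensitive.

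The resulting floor on the accretion rate tightens the CMB bound with feedback and mini-halos by about two orders of magnitude. Three points deserve further work:

- Equation (4.2) can be inserted directly into a Boltzmann code, which would remove the uncertainty of our recast.
- Simulations with Compton cooling and drag are needed to test the PR prescription itself, especially above $10^2M_\odot$.
- The ceiling rises towards low redshift, so it does not exclude the usual benchmark at cosmic dawn.

## A Details on the ionization front

Here we include recombinations and the dilution of the flux along the upstream axis. Let $\mathcal R$ be the recombination rate per free electron and $g=2u/r$. Let $y_E$ now count the surviving electrons freed by photons of energy $E$. Then

$$\dot y_E=\kappa_EF_E-\mathcal Ry_E,\qquad \dot F_E=(J\kappa_E+g)F_E.\tag{A.1}$$

Define $b=\mathcal R+g$ and $D_E=(J+b/\kappa_E)\,y_E-F_E$. Direct substitution gives

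$$\dot D_E=-\mathcal RD_E+y_E\,\frac{d}{dt}\frac{b}{\kappa_E}.\tag{A.2}$$

Assume that $b/\kappa_E$ does not decrease along the flow, as expected when the gas is becoming ionized and transparent. Since $D_E\to0$ far upstream, Eq. (A.2) implies $D_E\ge0$. Inserting $F_E\le(J+b/\kappa_E)\,y_E$ into the first inequality of Eq. (3.8) yields

$$\mathcal H\le y\left[JK+(\mathcal R+g)\bar E\right],\qquad \bar E=\frac1y\int dE\,\frac{y_E}{\kappa_E}\sum_ix_i\sigma_i(E)\,(E-I_i).\tag{A.3}$$

The three contributions therefore add. The first is Eq. (3.9). The second has the form (3.4), with $n\alpha\mathcal E=\mathcal R\bar E$. Its coefficient depends on hardening, which we vary in section 7.1.

For $\bar E=10$ eV and $\zeta=0.6$, the third contributes $340\,{\rm K}\,(10M_\odot/M)(c_{\rm in}/8\,{\rm km\,s^{-1}})^3$ at $10^2$ Bondi radii. At our lowest mass this moves $c_+$ to 8.2 km/s. The value 23 km/s remains excluded, since the two sides of Eq. (3.10) would be $3.8\times10^4$ K and $1.4\times10^4$ K.

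## B Details on the velocity averages

With $s=v^2/V^2$, the Maxwellian weight per unit $\ln s$ is $W=(2/\sqrt\pi)(ts)^{3/2}e^{-ts}$. At $1+z=600$, $t=0.593$.

Keeping $c_s$ would multiply the distribution of $U$ by $(1-c_s^2/U^2)^{1/2}\exp(3c_s^2/2v_{\rm rms}^2)$. With $c_s^2=11\ {\rm km^2/s^2}$, this factor is within 5% of unity for $U\ge8$ km/s, where most of the luminosity arises.

For $s<1$, $X$ is constant and $\dot m\propto s$, so the integral is the first one in Eq. (5.3), split at the breaks of Eq. (5.2). For $s>1$ we use Simpson's rule in $\ln s$ and discard $s>8$. At $10^3M_\odot$ the steep third branch is integrated separately. As an example, the nodes for $10^2M_\odot$ are:

| $s$ | 1 | $\sqrt2$ | 2 | $2\sqrt2$ | 4 | $4\sqrt2$ | 8 |
|---|---|---|---|---|---|---|---|
| $W$ | 0.285 | 0.375 | 0.445 | 0.458 | 0.385 | 0.242 | 0.102 |
| $X^2$ | 1.78 | 1.57 | 1.42 | 1.31 | 1.24 | 1.18 | 1.14 |
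| $10^5\ell$ | 28.7 | 12.6 | 5.74 | 2.69 | 1.29 | 0.63 | 0.26 |

For the four masses of Table 3, the contributions from $s<1$ and $s>1$ are $(1.1+1.4)\times10^{-6}$, $(5.4+7.5)\times10^{-6}$, $(3.5+4.5)\times10^{-5}$ and $(5.5+5.5)\times10^{-3}$.

For the 23 km/s model, $v_{\rm eff}\ge32.5$ km/s except in the negligible range $v\lesssim1$ km/s. Minkowski's inequality gives

$$\langle U^{2p}\rangle^{1/p}\le A_pv_{\rm rms}^2+c_s^2,$$

where $A_p=\langle v^{2p}\rangle^{1/p}/v_{\rm rms}^2$ equals 1.17 for $p=1.59$ and 1.08 for $p=1.27$. We use this upper bound with the adiabatic sound speed of [8], $c_s^2=37.5\,\zeta\ {\rm km^2/s^2}$. The gains in Table 2 are therefore slightly underestimated.

## C Comparison to previous works

**Equilibrium estimates.** Ref. [14] balances accretion heating against Compton cooling in an H II region in pressure equilibrium with its surroundings. Section 4.2.1 of [2] considers a uniform region and concludes that local thermal feedback is negligible at high redshift. Ref. [3] finds Compton heating to be negligible for spherical accretion. The physics of our section 3.1 is theirs. We add its formulation as an inequality including helium, the treatment of the moving front, and the use of the jump conditions to obtain Eq. (4.2).

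**Ionization fronts.** D'Aloisio et al. [21] study the balance of heating and line cooling inside reionization fronts, and find temperatures that depend only mildly on the spectrum. In our regime the cooling is proportional to the electron fraction alone, which is what makes the spectrum-independent bound (3.9) possible.

**CMB bounds.** Refs. [7, 8] use the same jump conditions as we do, with $c_{\rm in}$ as an input. The BHL bounds [4, 5] instead use a phenomenological factor $\lambda=0.01$ and no local heating. With mini-halos they can be comparable to or stronger than ours at the highest masses. Our results do not validate those bounds, because the ceiling $V$ lies well above the ambient sound speed on which their halo boost relies.
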